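\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cc}{{}^\frown}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfE}{\mathbf{E}}
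\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Jan}{\mathsf{Jan}}

\begin{document}

\title{On the infinite intervals of the Medvedev lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that every infinite interval of the Medvedev lattice contains a
sublattice isomorphic to the whole Medvedev lattice, with the same endpoints
as the interval. This strengthens Terwijn's dichotomy, by which an interval
is a finite Boolean algebra or has an antichain of size $2^{2^{\aleph_0}}$.
It follows in ZFC that all infinite intervals embed the same lattices, among
them the free distributive lattice on $2^{2^{\aleph_0}}$ generators, and that
the partial orders they embed are exactly the suborders of $\PP(2^\omega)$.
We also show that every infinite interval has an initial segment whose
propositional theory is intuitionistic logic, extending a theorem of Kuyper
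about the intervals that start at $\mathbf 0$. Both results fail for the
Muchnik lattice.
\end{abstract}

\section{Introduction}

The lattice $\M$ of degrees of difficulty was defined by
Medvedev~\cite{Medvedev} to give a computational meaning to Kolmogorov's
calculus of problems. It has since been studied both as a semantics for
propositional logics and as a degree structure. This paper is about how much
of $\M$ can be found between two of its elements. The answer is that, apart
from the known finite cases, all of it can.

We start with the definitions. Subsets of $\omega^\omega$ are called
\emph{mass problems}. We write $\A\leq_M\B$ if a single partial computable
functional maps every element of $\B$ to an element of $\A$. The classes of
the associated equivalence relation $\equiv_M$ are the \emph{Medvedev
degrees}. They form a distributive lattice $\M$, in which join and meet are
induced by
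\[
\A+\B=\{f\oplus g: f\in\A,\ g\in\B\},\qquad
\A\times\B=0\cc\A\cup 1\cc\B .
\]
The bottom $\mathbf 0$ is the degree of the problems with a computable member,
and the top $\mathbf 1$ is the degree of $\emptyset$. The least nonzero degree
$\mathbf 0'$ is that of the set of noncomputable functions. The problem
\[
\A\to\B=\{e\cc f:\forall g\in\A\ \ \Phi_e(f\oplus g)\in\B\}
\]
has the least degree whose join with $\A$ is above $\B$, so $\M$ is a Brouwer
algebra. General references are Sorbi~\cite{Sorbi} and Hinman~\cite{Hinman}.

Dyment~\cite{Dyment} described the intervals with exactly two elements, and
Sorbi and Terwijn~\cite{SorbiTerwijn} found incomparable degrees in every
larger interval. The main theorem of Terwijn~\cite{Terwijn} states that an
interval is either a finite Boolean algebra or has an antichain of size
$2^{2^{\aleph_0}}$; in the second case he also obtains a chain of that size
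under CH. For $\M$ as a whole more is known. Platek~\cite{Platek} had
constructed such antichains, and Sorbi~\cite{Sorbi1990} embedded every
countable distributive lattice. Shafer~\cite{Shafer} proved that $\M$ and
$\PP(2^\omega)$ have chains of the same cardinalities. Lempp, Marcone and
Valenti~\cite{LMV} noted that the same holds for order types, and above any
degree other than $\mathbf 1$. On the logical side,
Skvortsova~\cite{Skvortsova} found an initial segment of $\M$ whose theory is
the intuitionistic calculus $\IPC$, and Kuyper~\cite{Kuyper} found one below
every degree $>_M\mathbf 0'$.

Our main result, Theorem~\ref{main}, replaces the antichain in Terwijn's
dichotomy by a copy of $\M$ itself, embedded so that joins, meets and both
endpoints are preserved. Thus every embedding theorem for $\M$ as a lattice or
partial order holds in each infinite interval. No larger lattice could take
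the place of $\M$, since every interval is a sublattice of $\M$. In
Theorem~\ref{logic} we use the same construction to extend Kuyper's theorem to
all infinite intervals.

One step in the antichain construction of the 2006 preprint of \cite{Terwijn}
does not go through as written; we explain this in Section~\ref{sec:diag}.
The arXiv record of that paper is now marked as including an erratum, whose
text we have not seen. Our proofs use no result of \cite{Terwijn}, so they
give in particular an independent proof of its main theorem.

For computability theory we follow Odifreddi~\cite{Odifreddi}. The functionals
are listed as $\Phi_e$, $e\in\omega$, and a statement $\Phi(f)\notin\X$
includes the possibility that $\Phi(f)$ is not total. The function $f^-$ is
$f$ without its first value. Boldface letters denote degrees, and we let a
mass problem stand for its degree when this is harmless. Finite joins are
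written $\sum$, and $\prod_i\A_i=\bigcup_i i\cc\A_i$ for finite or countable
families. We put
\[
Q=\{\sigma\cc 0^\omega:\sigma\in\omega^{<\omega}\},
\]
a dense set of uniformly computable functions. ``Almost all'' means all but
finitely many.

\section{Finite and infinite intervals}

In this section we isolate the property of infinite intervals that we need. It
is the following condition on a pair $(\A,\B)$, due to Sorbi and
Terwijn~\cite{SorbiTerwijn}:
\begin{equation}\label{star}
\B\times\C\not\leq_M\A\quad\text{for every finite }\C\subseteq\A .
\end{equation}
The next lemma is contained in Section~2 of \cite{Terwijn}. We include a short
proof.

\begin{lemma}[Terwijn \cite{Terwijn}, after \cite{Dyment,SorbiTerwijn}]
\label{reduction}
Let $\A<_M\B$. Either $[\bfA,\bfB]$ is a finite Boolean algebra, or there is
$\A_0\geq_M\A$ such that $(\A_0,\B)$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
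We may assume that $(\A,\B)$ itself does not satisfy \eqref{star}. Then
$\A\equiv_M\B\times\C$ for some finite $\C$. Take such a set
$\C=\{f_1,\dots,f_n\}$ of least size; $n\geq1$ because $\A<_M\B$. Finitely many
functions can be told apart by initial segments, so
$\C\equiv_M\prod_i\{f_i\}$. By minimality the $f_i$ are therefore pairwise
Turing incomparable and $\B\not\leq_M\{f_i\}$. Put
\[
\Y_i=\{f_i\oplus g: g\not\leq_T f_i\}.
\]

Suppose first that $\B\leq_M\Y_i$ for all $i$. For $I\subseteq\{1,\dots,n\}$
let $G(I)=\B\times\{f_i:i\in I\}$. We have $G(I)\leq_M\{f_j\}$ if and only if
$j\in I$, so $G(I)\leq_M G(J)$ if and only if $I\supseteq J$. Now let
$\A\leq_M\X\leq_M\B$ and $I=\{i:\X\leq_M\{f_i\}\}$. Clearly $\X\leq_M G(I)$.
Conversely, from $g\in\X$ we can compute an element of $\B$ or one of the
$f_i$, and we can tell which. If we get $f_i$ with $i\notin I$, then
$g\not\leq_T f_i$, so $f_i\oplus g\in\Y_i$, and from this we compute an element
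of $\B$. Hence $\X\equiv_M G(I)$, and the interval is a Boolean algebra with
$2^n$ elements.

Suppose next that $\B\not\leq_M\Y_i$ for some $i$. Let $f=f_i$ and
$\A_0=\Y_i$, so that $\A_0\geq_M\{f\}\geq_M\A$. Assume that $\Phi$ reduces
$\B\times\C'$ to $\A_0$, where $\C'\subseteq\A_0$ is finite. No member of $\C'$
is computable from $f$, so by the Kleene--Post method there is
$g_0\not\leq_T f$ such that $f\oplus g_0$ computes no member of $\C'$. Then
$\Phi(f\oplus g_0)(0)=0$. Let $\sigma$ be the initial segment of $g_0$ used in
this computation. The map $f\oplus g\mapsto\Phi(f\oplus(\sigma\cc g))^-$
reduces $\B$ to $\A_0$, a contradiction.
\end{proof}

\section{Diagonalizing inside an interval}\label{sec:diag}

To get more than continuum many degrees into an interval, it is natural to
attach arbitrary reals to the solutions of $\A$. The danger is that these
reals may solve $\B$. The proof of Lemma~2.3 in the preprint of \cite{Terwijn}
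starts from problems $\C_\alpha\not\geq_M\B$, $\alpha\in2^\omega$, forms the
sets $\C_I=\{\alpha\oplus f:\alpha\in I,\ f\in\C_\alpha\}$, and infers the
incomparability of the $\B\times\C_I$ from that of the $\C_I$. But if
$\B=\{g:g\not\leq_T\emptyset'\}$ and $I$ has no $\Delta^0_2$ member, then
$\C_I\subseteq\B$, so that $\B\times\C_I\equiv_M\B$.

We allow the attached reals to solve $\B$, but we surround them with a dense
set of computable ones. A functional that behaves badly at an arbitrary real
then also behaves badly at a computable one, where we can diagonalize against
it. The way we use \eqref{star}, and the idea of protecting witnesses by a
prefix, come from \cite{SorbiTerwijn}.

For $e\in\omega$, $m\geq1$ and $\mu_1,\dots,\mu_m\in\omega^\omega$, the
\emph{list} $\langle e;\mu_1,\dots,\mu_m\rangle$ is the function
$e\cc(m-1)\cc\nu$, where $\nu(mj+i-1)=\mu_i(j)$. Every function is a list in
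exactly one way. We call $e$ the \emph{index} and the $\mu_i$ the
\emph{entries} of the list. For a mass problem $\D$, let $\D^*$ be the set of
lists with all entries in $\D$.

\begin{lemma}\label{basic}
Let $(\A,\B)$ satisfy \eqref{star}, and let $\Psi_s$, $s\in\omega$, be partial
computable functionals. There are functions $\lambda_s$, $s\in\omega$, with
$\lambda_s^-\in\A$ and with pairwise distinct first values, such that the
following holds for
\[
\LL=\{\lambda_s\oplus x: s\in\omega,\ x\in\omega^\omega\}.
\]
Every $s$ satisfies at least one of these conditions:
\begin{enumerate}
\item[\rm(a)] There is $x\in Q$ with
$\Psi_s(\lambda_s\oplus x)\notin\B\times\LL^*$.
\item[\rm(b)] For every $x\in\omega^\omega$, if
$\Psi_s(\lambda_s\oplus x)\in\B\times\LL^*$, then this function has the form
$1\cc\langle e;\lambda_s\oplus x_1,\dots,\lambda_s\oplus x_m\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
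Say that $\Psi_s$ \emph{escapes at} $(\lambda,x)$ in either of two cases:
\begin{itemize}
\item $\Psi_s(\lambda\oplus x)(0)=0$;
\item $\Psi_s(\lambda\oplus x)(0)=1$, and enough further values converge to
exhibit an entry $\mu$ of $\Psi_s(\lambda\oplus x)^-$ with
$\mu(0)\neq\lambda(0)$.
\end{itemize}
Totality is not required, so this is a $\Sigma^0_1$ property of $(\lambda,x)$.
In particular, if it holds for $\lambda$ and some $x$, then it holds for
$\lambda$ and some $x\in Q$.

Define a partial computable functional $\Theta_s$ as follows. On input
$\lambda$, search for an $x\in Q$ and a computation showing that $\Psi_s$
escapes at $(\lambda,x)$. In the first case output $\Psi_s(\lambda\oplus x)$.
In the second case output $1\cc\nu$, where $\nu\oplus y$ is the entry that was
found. The output may be partial.

We choose numbers $n_s$ and functions $\lambda_s$ by recursion, starting with
$n_0=0$. Given $n_s$ and the $\lambda_t$ for $t<s$, there is $f\in\A$ with
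\begin{equation}\label{choice}
\Theta_s(n_s\cc f)\notin\B\times\{\lambda_t:t<s\},
\end{equation}
since otherwise $\B\times\{\lambda_t^-:t<s\}\leq_M\A$, against \eqref{star}.
Put $\lambda_s=n_s\cc f$. Choose $n_{s+1}$ larger than $n_s$, and larger than
$\Theta_s(\lambda_s)(1)$ if this value is defined.

Suppose that (b) fails for $s$. Then $\Psi_s$ escapes at $(\lambda_s,x)$ for
some $x$, so the search in $\Theta_s(\lambda_s)$ finds some $x'\in Q$. If
$\Psi_s(\lambda_s\oplus x')$ were in $\B\times\LL^*$, then
$\Theta_s(\lambda_s)$ would lie in $0\cc\B$ or would equal $1\cc\lambda_t$ for
some $t\neq s$. The first possibility and the case $t<s$ are excluded by
\eqref{choice}. The case $t>s$ is excluded because then
$\lambda_t(0)\geq n_{s+1}>\Theta_s(\lambda_s)(1)$. So $x'$ witnesses~(a).
\end{proof}

Next we thin out $\LL$ to a set on part of which any given reduction can do
nothing but copy its input.

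\begin{lemma}\label{rigid}
Let $(\A,\B)$ satisfy \eqref{star}. There is a mass problem $\D\geq_M\A$ with
the following property. Let $\D_0=\{\lambda\oplus x\in\D:x\in Q\}$, and let
$\Psi$ be a partial computable functional with
$\Psi(\D_0)\subseteq\B\times\D^*$. Then there is $\lambda$ such that for every
$x\in\omega^\omega$ the function $\mu=\lambda\oplus x$ belongs to $\D$, and
$\Psi(\mu)$, if total, has the form $1\cc\langle e;\mu,\dots,\mu\rangle$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{basic} with $\Psi_s=\Phi_s$. Call $s$ \emph{good} if for every
$x\in Q$ the function $\Phi_s(\lambda_s\oplus x)$ is total and of the form
\begin{equation}\label{copy}
1\cc\langle e;\lambda_s\oplus x,\dots,\lambda_s\oplus x\rangle .
\end{equation}
If $s$ is good, let $P_s=\omega^\omega$. If not, let $P_s=\{q_s\}$, where
$q_s\in Q$ witnesses (a) if (a) holds for $s$, and otherwise witnesses that $s$
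is not good. Put
\[
\D=\{\lambda_s\oplus x:s\in\omega,\ x\in P_s\}.
\]
The map $\lambda\oplus x\mapsto\lambda^-$ shows that $\D\geq_M\A$.

If $s$ is not good, then $\Phi_s(\lambda_s\oplus q_s)\notin\B\times\D^*$. When
(a) holds this follows from $\D\subseteq\LL$. Otherwise (b) holds, so an output
in $\B\times\D^*$ would be $1$ followed by a list whose entries are members of
$\D$ of the form $\lambda_s\oplus y$. The only such member is
$\lambda_s\oplus q_s$. The output would thus have the form \eqref{copy} with
$x=q_s$, contrary to the choice of $q_s$.

Hence if $\Phi_s(\D_0)\subseteq\B\times\D^*$, then $s$ is good, and we take
$\lambda=\lambda_s$. Suppose that $\Phi_s(\lambda\oplus x)$ is total and not of
the form \eqref{copy}. Then its first value is not $1$, or some entry differs
from $\lambda\oplus x$ at some argument. Either fact depends only on a finite
initial segment of $x$, so it also holds for some member of $Q$ in place of
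$x$. This is impossible since $s$ is good.
\end{proof}

\section{Embedding $\M$ into an interval}

Lemma~\ref{rigid} lets us store an arbitrary real $x$ in a solution of $\A$ in
such a way that a reduction cannot change it. We now show that the lattice
$\M$ can be recovered from such reals together with natural numbers.

For a sequence $p=(h_i)_{i\in\omega}$ of functions and a mass problem $\X$, let
\[
\X[p]=\{e:\Phi_e(h_i)\in\X\text{ for almost all }i\}.
\]
Call $p$ \emph{decisive} if, whenever $\Phi_e(h_i)(0)$ is defined for almost
all $i$, it is either zero for almost all $i$ or nonzero for almost all $i$. It
is well known that a failure of $\leq_M$ is witnessed on a countable set; see
for instance \cite[Section~5]{Kuyper}. The next lemma combines this with a
refinement like the one used to build cohesive sets.

\begin{lemma}\label{decisive}
If $\X\not\leq_M\Y$, then there is a decisive sequence $p$ of elements of $\Y$
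with $\X[p]=\emptyset$.
\end{lemma}

\begin{proof}
Let $e_0,e_1,\dots$ list every number infinitely often. We define the $h_i$
together with sets $\Y=\Y_0\supseteq\Y_1\supseteq\cdots$ such that
$\X\not\leq_M\Y_s$. At stage $s$ let $e=e_s$, and pick $h_{2s}\in\Y_s$ with
$\Phi_e(h_{2s})\notin\X$.

If $\Phi_e(h)(0)$ is undefined for some $h\in\Y_s$, let $h_{2s+1}$ be such an
$h$ and let $\Y_{s+1}=\Y_s$. Otherwise $\Y_s$ is equivalent to the meet of its
two parts
\[
\{h\in\Y_s:\Phi_e(h)(0)=0\}\quad\text{and}\quad\{h\in\Y_s:\Phi_e(h)(0)\neq0\},
\]
so $\X$ fails to reduce to at least one of them. Let $\Y_{s+1}$ be such a part,
and let $h_{2s+1}=h_{2s}$.

The terms $h_{2s}$ ensure that $\X[p]=\emptyset$. If $\Phi_e(h_i)(0)$ is
defined for almost all $i$, then the second case occurs at some stage $s$ with
$e_s=e$. All $h_i$ with $i\geq 2s+2$ lie in $\Y_{s+1}$, so $p$ is decisive.
\end{proof}

We code a decisive $p=(h_i)$ by the function $x_p$ with
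\[
x_p(2e)=\begin{cases}0&\text{if $\Phi_e(h_i)(0)=0$ for almost all $i$,}\\
1&\text{otherwise,}\end{cases}
\qquad x_p(2\langle i,j\rangle+1)=h_i(j)+1 .
\]
The map $p\mapsto x_p$ is injective, and $x_p\notin Q$. Call a list
\emph{bound to $p$} if all its entries are equal to one and the same function
of the form $\lambda\oplus x_p$. Call it \emph{free} if it is not bound to any
decisive sequence. Given $\D$, define
\[
N(\X)=\{\ell\in\D^*:\ell\text{ is free, or is bound to some $p$ and has its
index in }\X[p]\}.
\]
Thus a list with two different entries solves every $N(\X)$. A similar device
gives the joins in the upper semilattice embedding of
\cite[Section~5]{Terwijn}. The even values of $x_p$ are there to handle the
meets.

\begin{lemma}\label{hom}
For any $\D$, the map $N$ induces a lattice homomorphism from $\M$ to $\M$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(\Y)\subseteq\X$. Replace the index $e$ of a list by an index
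of $\Phi\circ\Phi_e$ and keep the entries. This maps $N(\Y)$ into $N(\X)$. So
$N$ is monotone, and it remains to prove
\[
N(\X+\Y)\leq_M N(\X)+N(\Y)\quad\text{and}\quad
N(\X)\times N(\Y)\leq_M N(\X\times\Y).
\]

For the first inequality, take lists in $N(\X)$ and $N(\Y)$, with indices $e$
and $e'$. Concatenate their sequences of entries, and give the new list an
index of $h\mapsto\Phi_e(h)\oplus\Phi_{e'}(h)$. If the new list is bound to
$p$, then so are the two given lists. In that case $e\in\X[p]$ and
$e'\in\Y[p]$, so the new index is in $(\X+\Y)[p]$.

For the second, let $\langle e;\mu_1,\dots,\mu_m\rangle\in N(\X\times\Y)$ and
write $\mu_1=\lambda\oplus x$. Let $b=\min(x(2e),1)$, let $e'$ be an index of
$h\mapsto\Phi_e(h)^-$, and output
\[
b\cc\langle e';\mu_1,\dots,\mu_m\rangle .
\]
If the list is free, the output is in $N(\X)\times N(\Y)$ whatever $b$ is.
Suppose it is bound to $p=(h_i)$. Then $x=x_p$, and $\Phi_e(h_i)\in\X\times\Y$
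for almost all $i$. As $p$ is decisive, $\Phi_e(h_i)(0)=b$ for almost all $i$.
So $e'\in\X[p]$ if $b=0$, and $e'\in\Y[p]$ if $b=1$.
\end{proof}

\begin{theorem}\label{main}
Let $\bfA<_M\bfB$. Either $[\bfA,\bfB]$ is a finite Boolean algebra, or there
is a lattice embedding of $\M$ into $[\bfA,\bfB]$ that sends $\mathbf 0$ to
$\bfA$ and $\mathbf 1$ to $\bfB$.
\end{theorem}

\begin{proof}
Suppose that the interval is not a finite Boolean algebra. Take $\A_0\geq_M\A$
from Lemma~\ref{reduction}, and let $\D\geq_M\A_0$ be given by
Lemma~\ref{rigid} for the pair $(\A_0,\B)$. Define
\[
F(\X)=\B\times N(\X).
\]
Every element of $N(\X)$ has its first entry in $\D$, so
$\A\leq_M F(\X)\leq_M\B$. By Lemma~\ref{hom} and distributivity, $F$ induces a
lattice homomorphism from $\M$ to $[\bfA,\bfB]$.

To see that it is injective, assume that $\X\not\leq_M\Y$ and
$F(\X)\leq_M F(\Y)$. Then some $\Phi$ maps $N(\Y)$ into $\B\times N(\X)$. Let
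$\iota$ be an index of the identity functional, and put
\[
\Psi(\mu)=\Phi(\langle\iota;\mu\rangle).
\]
For $\mu\in\D_0$ the list $\langle\iota;\mu\rangle$ is free, hence in $N(\Y)$.
Therefore $\Psi(\D_0)\subseteq\B\times\D^*$, and Lemma~\ref{rigid} provides a
function $\lambda$ for $\Psi$.

By Lemma~\ref{decisive}, take a decisive sequence $p$ in $\Y$ with
$\X[p]=\emptyset$, and let $\mu=\lambda\oplus x_p\in\D$. Since
$\iota\in\Y[p]$, we have $\langle\iota;\mu\rangle\in N(\Y)$, so
$\Psi(\mu)\in\B\times N(\X)$. By the choice of $\lambda$,
\[
\Psi(\mu)=1\cc\langle e;\mu,\dots,\mu\rangle
\]
for some $e$. This list belongs to $N(\X)$ and is bound to $p$. So
$e\in\X[p]$, a contradiction.

Finally we adjust the endpoints. A meet of two nonzero degrees is nonzero, and
a join of two nonempty problems is nonempty, so
$\M-\{\mathbf 0,\mathbf 1\}$ is a sublattice of $\M$. As $F$ is an embedding,
it maps this sublattice strictly between $\bfA$ and $\bfB$. Hence $F$ remains a
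lattice embedding if we redefine it to send $\mathbf 0$ to $\bfA$ and
$\mathbf 1$ to $\bfB$.
\end{proof}

\section{Sublattices, chains and antichains}

We collect some consequences of Theorem~\ref{main}. Throughout this section
$\G$ is a set of $2^{\aleph_0}$ pairwise Turing incomparable functions, which
exists by a theorem of Sacks (see \cite{Odifreddi}).

\begin{corollary}\label{lattices}
A lattice embeds into a given infinite interval of $\M$ if and only if it
embeds into $\M$. In particular, any two infinite intervals embed into each
other, and each of them contains every countable distributive lattice and the
free distributive lattice on $2^{2^{\aleph_0}}$ generators.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{main}, and countable
distributive lattices embed into $\M$ by Sorbi~\cite{Sorbi1990}.

For the free lattice we vary Platek's argument~\cite{Platek}. By
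Hausdorff~\cite{Hausdorff} there is an independent family of sets
$I_\alpha\subseteq\G$, $\alpha<2^{2^{\aleph_0}}$; that is, every intersection
of finitely many of them and of the complements of finitely many others is
nonempty. Let
\[
\X_\alpha=\{g:\forall f\in I_\alpha\ \ g\not\leq_T f\}.
\]
Given disjoint nonempty finite sets of indices $U$ and $V$, pick $f$ that lies
in $I_\beta$ for all $\beta\in V$ and in no $I_\alpha$ with $\alpha\in U$. Then
$f\in\X_\alpha$ for all $\alpha\in U$, and $f$ computes no member of any
$\X_\beta$ with $\beta\in V$. So the meet of the $\X_\beta$ is not below the
join of the $\X_\alpha$. This is the criterion for a family to generate a
distributive lattice freely.
\end{proof}

The free generators form an antichain, so Corollary~\ref{lattices} contains the
main theorem of \cite{Terwijn}. For partial orders we get a complete
description. Its analogue for chains in $\M$ itself is Shafer's theorem
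\cite[Theorem~4.3.1]{Shafer}, in the form given in \cite{LMV}.

\begin{corollary}\label{orders}
A partial order embeds into a given infinite interval of $\M$ if and only if it
embeds into $(\PP(2^\omega),\subseteq)$.
\end{corollary}

\begin{proof}
The map $I\mapsto\G-I$ is an order embedding of $(\PP(\G),\subseteq)$ into
$\M$, and Theorem~\ref{main} moves it into the interval. Conversely, send $\X$
to the set of decisive sequences $p$ with $\X[p]=\emptyset$. This map is
monotone, and it reflects the order by Lemma~\ref{decisive}. There are only
$2^{\aleph_0}$ sequences, so $\M$ embeds into $\PP(2^\omega)$ as a partial
order.
\end{proof}

In particular, all infinite intervals have chains of exactly the same order
types, with no assumption on cardinal arithmetic. Whether these include a chain
of size $2^{2^{\aleph_0}}$ is independent of ZFC, by
\cite[Corollary~4.3.2]{Shafer}.

\section{The logic of an interval}

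An interval $[a,b]$ of a Brouwer algebra is again a Brouwer algebra, with
implication $(u\to v)+a$. Its theory $\Th([a,b])$ is the set of propositional
formulas that always take the value $a$ when conjunction is read as $+$,
disjunction as $\times$, and falsity as $b$. The theory always contains $\IPC$.
It can only grow when we pass to a subalgebra or a homomorphic image. Jankov's
logic $\Jan$ is $\IPC$ together with the scheme
$\neg\varphi\vee\neg\neg\varphi$.

We follow the plan of Skvortsova~\cite{Skvortsova}, as does
Kuyper~\cite{Kuyper}. What is new is that Lemma~\ref{basic} lets us carry it
out above an arbitrary lower endpoint. We first recall the algebraic facts.

For $k\geq1$, let $\BB_k$ be the free distributive lattice over the upper
semilattice of subsets of $k=\{0,\dots,k-1\}$. Its elements are the nonempty
formal meets of generators $u_S$, $S\subseteq k$, where
\[
\textstyle\prod_i u_{S_i}\leq\prod_n u_{T_n}\iff
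\forall n\,\exists i\ \ S_i\subseteq T_n .
\]
It follows that $u_S+u_T=u_{S\cup T}$, that $u_\emptyset$ and $u_k$ are the
bottom and top, that $\prod_{i<k}u_{\{i\}}$ is the least nonzero element, and
that
\begin{equation}\label{arrow}
\textstyle u_S\to\prod_n u_{T_n}=\prod_n u_{T_n-S}.
\end{equation}

\begin{theorem}\label{cited}
\begin{enumerate}
\item[\rm(i)] {\rm(Skvortsova \cite{Skvortsova}, using Medvedev
\cite{Medvedev1962}; see also \cite[Section~4]{Kuyper}.)} $\IPC$ is the
intersection of the theories $\Th([0,b])$, where $k\geq1$ and $b$ is a nonzero
element of $\BB_k$.
\item[\rm(ii)] {\rm(Jankov \cite{Jankov}.)} An intermediate logic that has the
same negation-free theorems as $\IPC$ is contained in $\Jan$.
\end{enumerate}
\end{theorem}

We also need a form of \cite[Lemma~4]{Skvortsova}. In any Brouwer algebra,
\begin{equation}\label{quotient}
\Th([a,c])\subseteq\Th([l,c+l])\qquad\text{if $a\leq c$ and $a\leq l$.}
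\end{equation}
Indeed, $u\mapsto u+l$ is a homomorphism of Brouwer algebras from the first
interval to the second, and it is onto because it sends $v\times c$ to $v$.

\begin{theorem}\label{logic}
If $[\bfA,\bfB]$ is infinite, then it contains a degree $\bfE$ with
$\Th([\bfA,\bfE])=\IPC$. Consequently $\Th([\bfA,\bfB])\subseteq\Jan$.
\end{theorem}

\begin{proof}
Let $(k_r,b_r)$, $r\in\omega$, list the pairs with $k_r\geq1$ and
$0\neq b_r\in\BB_{k_r}$. Take $\A_0\geq_M\A$ from Lemma~\ref{reduction}, and
apply Lemma~\ref{basic} to $(\A_0,\B)$ with
$\Psi_{\langle r,j\rangle}=\Phi_j$.

For $s=\langle r,j\rangle$ we choose functions $x_{s,i}$, $i<k_r$. If (a) holds
for $s$, let them all be $0^\omega$. Otherwise choose them by the Kleene--Post
method so that $x_{s,l}\not\leq_T\lambda_s\oplus x_{s,i}$ whenever $l\neq i$.
Put
\[
\X_{s,i}=\{\lambda_s\oplus(\sigma\cc x_{s,i}):\sigma\in\omega^{<\omega}\}.
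\]
Let $\K$ be the set of lists $\langle0;\mu,\mu'\rangle\in\LL^*$ such that
either $\mu(0)\neq\mu'(0)$, or $\mu\in\X_{s,l}$ and $\mu'\in\X_{s,l'}$ for some
$s$ and some $l\neq l'$. Let $\TT=\B\times\K$.

For the moment fix $r$ and write $k=k_r$. For $i<k$ and $S\subseteq k$ define
\[
\Lambda_r=\{\lambda_{\langle r,j\rangle}:j\in\omega\},\qquad
\X_i=\bigcup_{j}\X_{\langle r,j\rangle,i},\qquad
\U_S=\Lambda_r+\sum_{i\in S}(\X_i\to\TT).
\]
Then $\U_\emptyset\equiv_M\Lambda_r\geq_M\A$ and
$\U_S+\U_T\equiv_M\U_{S\cup T}$. So $u_S\mapsto\U_S$ extends to a lattice
homomorphism $H_r$ from $\BB_k$ to $[\Lambda_r,\mathbf 1]$. We show that $H_r$
preserves implication and is injective.

\medskip\noindent
\emph{Claim 1. In $[\Lambda_r,\mathbf 1]$ we have
$\U_S\to\prod_n\U_{T_n}\equiv_M\prod_n\U_{T_n-S}$.}

\smallskip
Clearly $\U_S+\prod_n\U_{T_n-S}\geq_M\prod_n\U_{T_n}$. Suppose that
$\Z\geq_M\Lambda_r$ and $\Z+\U_S\geq_M\prod_n\U_{T_n}$. We must show that
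$\Z\geq_M\prod_n\U_{T_n-S}$. This is trivial if $S=k$, so assume $S\neq k$ and
let $\X=\bigcup_{l\in k-S}\X_l$. For $i\in S$, the map
$\mu\oplus\mu'\mapsto1\cc\langle0;\mu,\mu'\rangle$ sends $\X+\X_i$ into $\TT$,
so $\X\geq_M\X_i\to\TT$. Also $\X\geq_M\Lambda_r$, and hence $\X\geq_M\U_S$.
Therefore some functional $\Gamma$ maps $\Z+\X$ into $\prod_n\U_{T_n}$.

Given $z\in\Z$, compute an element $\lambda_s$ of $\Lambda_r$. Search for a
string $\sigma$ such that $\Gamma(z\oplus(\lambda_s\oplus y))(0)$ converges
using only the initial segment $\sigma$ of $y$, and let $n$ be its value. The
search ends because $\X$ has members of the form $\lambda_s\oplus y$. Every
$\sigma$ is extended by such a $y$, so $n$ is the index of one of the $T_n$.

For each $l\in T_n-S$ we can now turn any $\mu\in\X_l$ into an element of
$\TT$. If $\mu(0)\neq\lambda_s(0)$, output
$1\cc\langle0;\mu,\lambda_s\oplus0^\omega\rangle$. Otherwise
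$\mu=\lambda_s\oplus y\in\X_{s,l}$, and $\mu'=\lambda_s\oplus(\sigma\cc y)$ is
also in $\X_{s,l}\subseteq\X$. By the choice of $\sigma$ we have
$\Gamma(z\oplus\mu')^-\in\U_{T_n}$. Extract from this function its component in
$\X_l\to\TT$, and apply that component to $\mu$.

This procedure is uniform in $z$, so from $z$ we obtain an element of
$\X_l\to\TT$ for each $l\in T_n-S$. Together with $\lambda_s$ these give an
element of $\U_{T_n-S}$. This proves Claim~1.

\medskip\noindent
\emph{Claim 2. $\prod_{i<k}\U_{\{i\}}\not\leq_M\Lambda_r$.}

\smallskip
Otherwise we can compute from each $\lambda_s\in\Lambda_r$ a number $i<k$ and
an element of $\X_i\to\TT$. Since $\lambda_s$ can be read off from any member
of $\X_{s,i}$, there is then a single $\Phi_j$ such that every
$\lambda_s\in\Lambda_r$ has an $i$ with $\Phi_j(\X_{s,i})\subseteq\TT$.
Consider $s=\langle r,j\rangle$ and its $i$, and note that
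$\TT\subseteq\B\times\LL^*$.

If (a) holds for $s$, then $\X_{s,i}=\{\lambda_s\oplus x:x\in Q\}$, and we
contradict (a). Otherwise (b) holds, so
\[
\Phi_j(\lambda_s\oplus x_{s,i})=1\cc\langle0;\mu,\mu'\rangle
\quad\text{with}\quad\mu(0)=\mu'(0)=\lambda_s(0).
\]
As this list is in $\K$, the function $\lambda_s\oplus x_{s,i}$ computes
$x_{s,l}$ and $x_{s,l'}$ for some $l\neq l'$. One of $l,l'$ differs from $i$,
contrary to the choice of these functions. This proves Claim~2.

\medskip
By Claim~1, equation \eqref{arrow} and the identity
$(a\times a')\to b=(a\to b)+(a'\to b)$, the map $H_r$ preserves implication. If
$a\not\geq b$ in $\BB_k$, then $a\to b\geq\prod_{i<k}u_{\{i\}}$. By Claim~2,
$H_r(a)\to H_r(b)$ is then not the bottom of $[\Lambda_r,\mathbf 1]$, so
$H_r(a)\not\geq_M H_r(b)$. Thus $H_r$ is injective.

Now let $r$ vary. Choose a mass problem $\HH_r$ of degree $H_r(b_r)$, and put
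\[
\E=\TT\times\prod_{r\in\omega}(\Lambda_r+\HH_r).
\]
Clearly $\E\leq_M\B$. Every element of $\E$ uniformly provides an element of
$\B$ or one of the $\lambda_s$, so $\A\leq_M\E$. We check that
\begin{equation}\label{cut}
\E+\Lambda_r\equiv_M\HH_r\qquad\text{for every }r .
\end{equation}
Both $\E$ and $\Lambda_r$ reduce to $\HH_r$. For the converse, note that
$\HH_r\leq_M\Lambda_r+\TT$, because $\X_i\to\TT\leq_M\TT$ for all $i$. Suppose
we are given $\lambda\in\Lambda_r$ and an element of $\E$. If the latter comes
from $\TT$ or from $\Lambda_r+\HH_r$, we obtain an element of $\HH_r$. If it
comes from $\Lambda_{r'}+\HH_{r'}$ with $r'\neq r$, it provides some
$\lambda'\in\Lambda_{r'}$. Then
$1\cc\langle0;\lambda\oplus0^\omega,\lambda'\oplus0^\omega\rangle\in\TT$, and
again we obtain an element of $\HH_r$.

By \eqref{cut}, $H_r$ embeds $[0,b_r]$ into $[\Lambda_r,\E+\Lambda_r]$ as a
Brouwer algebra. With \eqref{quotient} this gives
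\[
\Th([\bfA,\bfE])\subseteq\Th([\Lambda_r,\E+\Lambda_r])\subseteq\Th([0,b_r])
\]
for every $r$. So $\Th([\bfA,\bfE])=\IPC$ by Theorem~\ref{cited}(i).

Finally, $[\bfA,\bfE]$ is closed under the join, meet and implication of
$[\bfA,\bfB]$. Every negation-free formula valid in $[\bfA,\bfB]$ is therefore
in $\IPC$, and Theorem~\ref{cited}(ii) gives
$\Th([\bfA,\bfB])\subseteq\Jan$.
\end{proof}

So the theory of an interval with $\bfA<_M\bfB$ is classical logic if the
interval is finite, and lies between $\IPC$ and $\Jan$ if it is infinite. Both
bounds are attained, the upper one by $\M$ itself (see \cite{SorbiTerwijn}).
For $\bfB>_M\mathbf 0'$ the interval $[\mathbf 0,\bfB]$ has a single atom and
more than two elements, so it is not Boolean, and hence it is infinite. The
case $\bfA=\mathbf 0$ of Theorem~\ref{logic} is thus the theorem by which
Kuyper~\cite{Kuyper} answered a question from \cite{SorbiTerwijn}.

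We do not claim that the embedding of Theorem~\ref{main} preserves
implication, and we leave the following question open.

\begin{problem}
Does every infinite interval of $\M$ have a subinterval into which $\M$ embeds
as a Brouwer algebra?
\end{problem}

\section{The Muchnik lattice}

The Muchnik lattice $\M_w$ is obtained by dropping uniformity: $\A\leq_w\B$ if
each element of $\B$ computes some element of $\A$. It is isomorphic to the
lattice of upward closed sets of Turing degrees under reverse inclusion. Its
intervals are known to be much more varied than those of $\M$
\cite{Terwijn,Terwijn2012}, and an example of the kind used in those papers
shows that neither of our theorems carries over.

By Lachlan and Lebeuf~\cite{LachlanLebeuf}, every countable upper semilattice
with a least element is isomorphic to an initial segment of the Turing degrees.
So there is $f$ such that the degrees below $f$ form a chain of type
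$\omega+1$. Let $\B=\{g:g\not\leq_T f\}$. The Muchnik degrees below $\B$
correspond to the upward closed subsets of this chain, so they form an infinite
linear order. This interval contains no copy of $\M$ or of $\M_w$. It also
validates $(\varphi\to\psi)\vee(\psi\to\varphi)$, which is not a theorem of
$\Jan$.

\end{document}
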